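\documentclass[prd,aps,eqsecnum,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{A quaternionic Jarlskog invariant for CP violation due to torsional interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torsion generated by fermions leads to a four-quark interaction which raises the number of CP phases in the quark sector from one to ten. The known sets of ten CP-odd invariants miss CP violation for some values of the mixing angles and couplings. We combine the down-type mass matrix and the three torsional coupling matrices into one matrix of complex quaternions. This gives ten rephasing invariants, four cubic and six quadratic, which vanish if and only if all phases can be removed. The result holds for all mixing angles and couplings, provided the quarks are massive and the up-type masses are distinct. Every other CP-odd polynomial invariant is bounded linearly by these ten. No smaller set will do, and the existence of so small a set is exceptional: for $N$ Hermitian flavor matrices, one invariant per phase suffices only for $N=2,3,5$. CP is also conserved on a second branch, on which the torsional current changes sign. Taking it into account, we show that exactly 27 invariants are needed if they must be functions of the four-quark Wilson coefficients and no generation decouples from the CKM matrix. When the torsion and flavor bases are aligned, we obtain the modified Jarlskog invariant in closed form.
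\end{abstract}

\maketitle

\section{Introduction}\label{intro}

CP violation in the quark sector of the Standard Model (SM) has a very economical description. There is one physical phase, and there is one polynomial, the Jarlskog invariant, which vanishes exactly when that phase can be removed~\cite{Jarlskog,BBG}. However, this phase cannot account for the baryon asymmetry of the Universe~\cite{Riotto}, so there is good reason to study interactions which bring phases of their own. Spacetime torsion provides such an interaction without any new particle. In Einstein-Cartan theory the torsion does not propagate, and eliminating it leaves a four-fermion term~\cite{Hehl}, which may be chiral and non-universal~\cite{CL19}.

Chakraborty and Lahiri have recently worked out the quark sector of this theory~\cite{CL26}. They found 27 new parameters and constructed 27 rephasing invariants, nine of them CP-odd. They also proposed a modified Jarlskog invariant for the case in which the torsion basis is aligned with the flavor basis. The relation of their invariants to those of higher order was left open. As we will see, their nine CP-odd invariants and the Jarlskog invariant can all vanish while CP is violated.

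The same difficulty is met in other extensions of the SM. Lebedev showed that $N$ Hermitian flavor matrices carry $3N-5$ phases and gave $3N-5$ invariants for the non-degenerate case~\cite{Lebedev}; see also~\cite{Botella,Dreiner}. For vanishing mixing angles or degenerate eigenvalues he used a much larger family, which for $N=5$ comprises 90 conditions. Bonnefoy, Gendy, Grojean and Ruderman found minimal sets which remain valid at degenerate points of the SM~\cite{Bonnefoy1,Bonnefoy2}, but these are restricted by construction to first order in the new couplings. Exact criteria valid for all mixing angles generally contain more conditions than there are phases~\cite{Aguila,Lu}.

In this paper we show that the torsional theory has an exact criterion with one invariant for each of its ten phases. We recall the interaction and find its CP-conserving configurations in Sec.~\ref{interaction}. Besides the up-type mass matrix it involves four Hermitian matrices, and we use these as the four components of a quaternion. In Sec.~\ref{invariants} we construct the ten invariants and prove that they detect every irremovable phase. We also prove that they bound all other CP-odd polynomial invariants, uniformly in the mixing angles.

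The aligned case is treated in Sec.~\ref{aligned}, where we also correct the modified Jarlskog invariant of~\cite{CL26}. In Sec.~\ref{counting} we show that ten is the least possible number, and that $3N-5$ invariants suffice only for $N=2,3,5$. We also find the least number of invariants of the Wilson coefficients themselves, which turns out to be 27. We end with a discussion in Sec.~\ref{summary}. The CP transformation and the two lower bounds are worked out in the appendices.

\section{The geometrical four-quark interaction}\label{interaction}

Solving the algebraic field equation of the contorsion and substituting the solution in the action gives~\cite{CL19,CL26}
\begin{equation}\label{L4}
\mathscr L_{4\psi}=-\frac12\, j^a j_a\,,\qquad
j^a=\bar Q_L\gamma^a\Lambda^Q_L Q_L+\bar u_R\gamma^a\Lambda^u_R u_R+\bar d_R\gamma^a\Lambda^d_R d_R\,.
\end{equation}
Here $\Lambda^Q_L,\Lambda^u_R,\Lambda^d_R$ are arbitrary Hermitian $3\times3$ matrices in generation space, and each bilinear is a color singlet. As in~\cite{CL26}, the up-type quarks and $d_R$ are mass eigenstates. We assume throughout that all quark masses are non-zero and that $m_u,m_c,m_t$ are distinct. The strong CP phase is not considered.

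It is convenient to rotate $d_R$ by the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$. Both mass matrices are then Hermitian and positive,
\begin{equation}\label{basis}
M_u=\diag(m_u,m_c,m_t)\,,\qquad M_d=V\diag(m_d,m_s,m_b)V^\dagger\,.
\end{equation}
Choosing any reference mass $m_0$ and reference coupling $\lambda_0$, we define the dimensionless Hermitian matrices
\begin{equation}\label{HXYZ}
H=\frac{M_d^2}{m_0^2}\,,\qquad X=\frac{\Lambda^Q_L}{\lambda_0}\,,\qquad Y=\frac{\Lambda^u_R}{\lambda_0}\,,\qquad Z=\frac{V\Lambda^d_RV^\dagger}{\lambda_0}\,.
\end{equation}
The only freedom left is a rephasing, which multiplies the $AB$ element of all four matrices by $e^{i(\phi_B-\phi_A)}$. This removes two of the twelve off-diagonal phases and leaves ten. CP acts by complex conjugation.

We show in Appendix~\ref{CP} that the Lagrangian conserves CP if and only if, after some rephasing, one of the following holds:
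\begin{itemize}
\item[(R)] $H,X,Y,Z$ are all real;
\item[(I)] $H$ is real, and $X,Y,Z$ are all purely imaginary.
\end{itemize}
The second branch exists because $j^a$ enters only through its square. This sign freedom was noticed for a single term of the interaction in Appendix~A of~\cite{CL26}. Branch (I) is very special, as it requires all nine diagonal elements of $X,Y,Z$ to vanish.

To see why new invariants are needed, let us take $V$ real and
\begin{equation}\label{example}
X=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&i&0\\-i&0&0\\0&0&0\end{pmatrix},\qquad Z=0\,.
\end{equation}
The rephasing invariant $\im(X_{12}^*Y_{12})$ equals 1. It would vanish on either branch, so CP is violated. Yet $J_{\rm CKM}=\im(V_{11}V_{22}V_{12}^*V_{21}^*)$ vanishes, and so do the three cyclic CP-odd invariants of~\cite{CL26}. The six mixed ones vanish because each contains an element of $\Lambda^d_R$. For $V=1$, every invariant linear in $X,Y,Z$ vanishes as well. Thus sets of the linear type~\cite{Lebedev,Bonnefoy1} miss this example too.

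\section{Rephasing invariants from quaternions}\label{invariants}

\subsection{Ten invariants}

Let $\be_1,\be_2,\be_3$ be the quaternion units, with $\be_a\be_b=-\delta_{ab}+\epsilon_{abc}\be_c$. They commute with the ordinary imaginary unit $i$. A complex quaternion $q=q^0+q^a\be_a$ can be written as $q=x+iy$, where $x$ and $y$ are real quaternions. We write
\begin{equation}
\im q=y\,,\qquad q^\dagger=q^{0*}-q^{a*}\be_a\,,\qquad \|q\|^2=|x|^2+|y|^2\,.
\end{equation}
The symbol $\im$ always refers to $i$. The property we will rely on is that $|xx'|=|x||x'|$ for real quaternions.

Let us combine the four flavor matrices into
\begin{equation}
q_{AB}=H_{AB}+X_{AB}\,\be_1+Y_{AB}\,\be_2+Z_{AB}\,\be_3\,,
\end{equation}
and set $q_1=q_{12}$, $q_2=q_{23}$, $q_3=q_{31}$. The rephasings are precisely the transformations
\begin{equation}\label{rephase}
q_l\to t_lq_l\,,\qquad |t_l|=1\,,\qquad t_1t_2t_3=1\,.
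\end{equation}
The following quantities are therefore rephasing invariant and CP-odd:
\begin{equation}\label{ten}
\cJ=\im(q_1q_2q_3)\,,\qquad
\cA=\im(q_1^\dagger q_1-q_2q_2^\dagger)\,,\qquad
\cB=\im(q_2^\dagger q_2-q_3q_3^\dagger)\,.
\end{equation}
The quaternion $\cJ$ has four real components. $\cA$ and $\cB$ have no scalar part and have three each, making ten in all. The form of $\cA$ and $\cB$ is borrowed from the moment maps of quiver representations~\cite{King}.

The invariants are easily written without quaternions. Let $h_l=q_l^0$, and let $\vec z_l$ be the vector formed by the corresponding elements of $X,Y,Z$, so that for example $h_1=H_{12}$ and $\vec z_1=(X_{12},Y_{12},Z_{12})$. Then
\begin{align}
\cJ^0&=\im\big[h_1h_2h_3-h_1\,\vec z_2\cdot\vec z_3-h_2\,\vec z_3\cdot\vec z_1-h_3\,\vec z_1\cdot\vec z_2-\vec z_1\cdot(\vec z_2\times\vec z_3)\big],\\
\vec\cJ&=\im\big[h_2h_3\vec z_1+h_3h_1\vec z_2+h_1h_2\vec z_3+h_3\,\vec z_1\times\vec z_2+h_2\,\vec z_1\times\vec z_3+h_1\,\vec z_2\times\vec z_3\notag\\
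&\qquad\quad-(\vec z_2\cdot\vec z_3)\vec z_1+(\vec z_1\cdot\vec z_3)\vec z_2-(\vec z_1\cdot\vec z_2)\vec z_3\big],\\
\vec\cA&=\im\big[2h_1^*\vec z_1-2h_2^*\vec z_2-\vec z_1^{\,*}\times\vec z_1-\vec z_2^{\,*}\times\vec z_2\big],\label{Avec}\\
\vec\cB&=\im\big[2h_2^*\vec z_2-2h_3^*\vec z_3-\vec z_2^{\,*}\times\vec z_2-\vec z_3^{\,*}\times\vec z_3\big].\label{Bvec}
\end{align}
Without torsion only $\im(h_1h_2h_3)$ survives, which is $J_{\rm CKM}$ times differences of squared masses. So $\cJ$ is a quaternion-valued Jarlskog invariant. In the example~\eqref{example} we find $\cA^3=-2$.

Let $r_l=\|q_l\|$ and $r=\max_l r_l$, and define
\begin{equation}\label{Delta}
\Delta=|\cA|+|\cB|+\frac{|\cJ|}{r}\,,
\end{equation}
with $\Delta=0$ if $r=0$. Our main result is the following.

\medskip\noindent
\textbf{Result 1.} \textit{For all values of the mixing angles and couplings, condition {\rm(R)} holds after a rephasing if and only if $\cJ=\cA=\cB=0$. Moreover, every rephasing invariant monomial $\mathcal M$ of degree $p$ in the off-diagonal elements of $H,X,Y,Z$ satisfies}
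\begin{equation}\label{mainbound}
|\im\mathcal M|\le\frac{7p}{3}\,r^{\,p-2}\,\Delta\,.
\end{equation}

Both statements follow from one inequality, which we derive first.

\subsection{The basic inequality}

For $q=x+iy$, define
\begin{equation}\label{mu}
\mu^2=4\big(|x|^2|y|^2-(x\cdot y)^2\big)=4\sum_{0\le a<b\le3}\big[\im(q^{a*}q^b)\big]^2\,.
\end{equation}
Thus $\mu=0$ exactly when $q$ is a phase times a real quaternion. Writing $\mu_l$ for the value belonging to $q_l$, we will show that
\begin{equation}\label{basic}
\mu_l\le2\Delta\,,\qquad l=1,2,3\,.
\end{equation}
This is trivial for $r=0$, so let $r>0$.

We represent complex quaternions as $2\times2$ matrices by $\be_a=-i\sigma_a$. Then $\dagger$ is the Hermitian conjugate, and
\begin{equation}\label{det}
\|q\|^2=\tfrac12\trace(q^\dagger q)\,,\qquad \det q=|x|^2-|y|^2+2i\,x\cdot y\,.
\end{equation}
It follows that $\|q\|^4-|\det q|^2=\mu^2$, so the eigenvalues of $q^\dagger q$ and of $qq^\dagger$ are $\|q\|^2\pm\mu$. The definitions of $\cA$ and $\cB$ become
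\begin{equation}\label{ABmatrix}
q_1^\dagger q_1=q_2q_2^\dagger+r_1^2-r_2^2+\vec\cA\cdot\vec\sigma\,,\qquad
q_3q_3^\dagger=q_2^\dagger q_2+r_3^2-r_2^2-\vec\cB\cdot\vec\sigma\,.
\end{equation}
Comparing the operator norms of the traceless parts gives
\begin{equation}\label{neighbors}
\mu_1\le\mu_2+|\cA|\,,\qquad \mu_3\le\mu_2+|\cB|\,.
\end{equation}
It remains to bound $\mu_2$.

Let $q_2=uSv^\dagger$ be a singular value decomposition, with $S=\diag(s_+,s_-)$ and $s_\pm^2=r_2^2\pm\mu_2$. We introduce the positive semidefinite matrices
\begin{equation}
E=u^\dagger q_1^\dagger q_1u\,,\qquad F=v^\dagger q_3q_3^\dagger v\,.
\end{equation}
For the product $P=q_1q_2q_3$ we then have
\begin{align}
2\|P\|^2&=\trace(ESFS)=s_+^2E_{11}F_{11}+s_-^2E_{22}F_{22}+2s_+s_-\re(E_{12}F_{21})\,,\\
|\det P|&=s_+s_-\sqrt{\det E\,\det F}\,.
\end{align}
Since $|E_{12}|^2+\det E=E_{11}E_{22}$, and similarly for $F$, the Cauchy-Schwarz inequality gives
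\begin{equation}
|E_{12}||F_{21}|+\sqrt{\det E\,\det F}\le\sqrt{E_{11}E_{22}F_{11}F_{22}}\,.
\end{equation}
By Eq.~\eqref{det}, $2|\cJ|^2=\|P\|^2-\re\det P$. Putting these together, we get
\begin{equation}\label{square}
4|\cJ|^2\ge2\|P\|^2-2|\det P|\ge\Big(s_+\sqrt{E_{11}F_{11}}-s_-\sqrt{E_{22}F_{22}}\Big)^2\,.
\end{equation}

Let $\nu=\mu_2-\max(|\cA|,|\cB|)$, and suppose that $\nu>0$. The diagonal elements of Eq.~\eqref{ABmatrix}, in the bases defined by $u$ and $v$, show that
\begin{align}
E_{11}&\ge r_1^2+\nu\,,& s_+^2&\ge r_2^2+\nu\,,& F_{11}&\ge r_3^2+\nu\,,\notag\\
E_{22}&\le r_1^2-\nu\,,& s_-^2&\le r_2^2-\nu\,,& F_{22}&\le r_3^2-\nu\,.
\end{align}
In particular, the numbers $\rho_l^\pm=\sqrt{r_l^2\pm\nu}$ are real. Order the labels as $l,l',l''$, with $r_l\le r_{l'}\le r_{l''}=r$. Then Eq.~\eqref{square} implies
\begin{equation}
2|\cJ|\ge\rho_1^+\rho_2^+\rho_3^+-\rho_1^-\rho_2^-\rho_3^-
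\ge(\rho_l^+-\rho_l^-)\,\rho_{l'}^+\rho_{l''}^+
=\frac{2\nu\,\rho_{l'}^+\rho_{l''}^+}{\rho_l^++\rho_l^-}\ge\nu r\,.
\end{equation}
The inequality $\nu r\le2|\cJ|$ is also true when $\nu\le0$. Hence in all cases
\begin{equation}
\mu_2\le\max(|\cA|,|\cB|)+\frac{2|\cJ|}{r}\,,
\end{equation}
and together with Eq.~\eqref{neighbors} this proves Eq.~\eqref{basic}.

\subsection{Conditions for CP conservation}

If (R) holds, the ten invariants clearly vanish. Conversely, suppose that they vanish. Then $\mu_l=0$ by Eq.~\eqref{basic}, so $q_l=e^{i\theta_l}x_l$ with real quaternions $x_l$. It follows that
\begin{equation}
0=|\cJ|=|\sin(\theta_1+\theta_2+\theta_3)|\,|x_1||x_2||x_3|\,.
\end{equation}
If some $x_l$ vanishes, its phase $\theta_l$ can be chosen at will. Otherwise $\sum_l\theta_l$ is a multiple of $\pi$, and we may shift it by $\pi$ by changing the sign of $x_1$. In either case we can arrange that $\sum_l\theta_l$ is a multiple of $2\pi$. Then $t_l=e^{-i\theta_l}$ is a rephasing which makes all four matrices real. This proves the first part of Result~1.

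The same argument applies to branch (I), because $\vec z_l$ is imaginary when $i\vec z_l$ is real. We thus have a complete criterion. \textit{CP is conserved if and only if either the ten invariants vanish, or the diagonal elements of $X,Y,Z$ vanish and the ten invariants vanish after the replacement $\vec z_l\to i\vec z_l$.} In particular, if any one diagonal coupling is non-zero, CP conservation is equivalent to $\cJ=\cA=\cB=0$.

\subsection{Invariants of higher order}

A monomial is invariant under~\eqref{rephase} exactly when the number of factors from $q_l$, minus the number from its complex conjugate, is the same for all three $l$. Every invariant monomial is therefore a product of diagonal elements and of the factors
\begin{equation}\label{generators}
q_l^{a*}q_l^b\,,\qquad q_1^aq_2^bq_3^c\,,\qquad (q_1^aq_2^bq_3^c)^*\,.
\end{equation}
This is the standard decomposition into cycles~\cite{LeBruyn}. It gives the reduction of higher order invariants which was anticipated in~\cite{CL26}. The factors have 18 quadratic and 64 cubic imaginary parts. For the quadratic ones, Eqs.~\eqref{mu} and~\eqref{basic} give directly
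\begin{equation}\label{quad}
\sum_{a<b}\big[\im(q_l^{a*}q_l^b)\big]^2\le\Delta^2\,.
\end{equation}

The cubic ones are the components of $\im(q_1\otimes q_2\otimes q_3)$. They vanish if some $q_l$ does, so assume $0<r_l\le r_{l'}\le r_{l''}=r$. We rephase so that $\det q_{l'}$ and $\det q_{l''}$ are real and non-negative. By Eq.~\eqref{det}, each of these two quaternions then has $x\cdot y=0$ and $|x|\ge|y|$. Hence $\mu=2|x||y|\ge\sqrt2\,\|q\|\,|y|$ for both, so that
\begin{equation}
|y_{l'}|\le\frac{\sqrt2\,\Delta}{r_{l'}}\,,\qquad |y_{l''}|\le\frac{\sqrt2\,\Delta}{r_{l''}}\,.
\end{equation}
The imaginary part of the quaternion product of $q_1,q_2,q_3$ is a sum of four terms, and so is that of their tensor product. For either product, the norm of a term is the product of the norms of its factors. One term has norm $\tau=|y_l||x_{l'}||x_{l''}|$. The norms of the other three add up to
\begin{equation}
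|y_{l'}|\big(|x_l||x_{l''}|+|y_l||y_{l''}|\big)+|x_l||x_{l'}||y_{l''}|
\le\sqrt2\,\Delta\Big(\frac{r_lr_{l''}}{r_{l'}}+\frac{r_lr_{l'}}{r_{l''}}\Big)\le2\sqrt2\,r\Delta\,.
\end{equation}
The quaternion product shows that $\tau\le|\cJ|+2\sqrt2\,r\Delta$. The tensor product then gives
\begin{equation}\label{cubic}
\Big(\sum_{a,b,c}\big[\im(q_1^aq_2^bq_3^c)\big]^2\Big)^{1/2}\le|\cJ|+4\sqrt2\,r\Delta\le7r\Delta\,.
\end{equation}

Now let $\mathcal M$ be a product of $n_2$ quadratic and $n_3$ cubic factors, so that $p=2n_2+3n_3$. Using $|\im(ww')|\le|\im w||w'|+|w||\im w'|$ repeatedly, we find $|\im\mathcal M|\le(n_2+7n_3)\,r^{p-2}\Delta$. This implies Eq.~\eqref{mainbound} and completes the proof of Result~1.

Any CP-odd polynomial invariant is a combination of such imaginary parts, with coefficients which are real polynomials in the diagonal elements. For distinct down-type masses this includes the invariants written in the mass basis in terms of $V$. Indeed, once $\Lambda^d_R$ is expressed through $Z$, invariance under the down-type phases forces $V$ to appear in the products $V_{Aj}V_{Bj}^*$. These are the elements of the spectral projectors of $H$, which are polynomials in $H$ with real coefficients depending only on the masses. The bound therefore does not deteriorate when mixing angles become small.

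\section{Jarlskog invariant in the aligned case}\label{aligned}

Let us now align the torsion basis with the flavor basis, so that $\Lambda^Q_L,\Lambda^u_R,\Lambda^d_R$ are diagonal. Then $X$ and $Y$ have no off-diagonal elements, and $Z$ commutes with $H$. Eqs.~\eqref{Avec} and~\eqref{Bvec} reduce to
\begin{equation}
\cA=2\im(HZ)_{22}\,\be_3=0\,,\qquad \cB=2\im(HZ)_{33}\,\be_3=0\,,
\end{equation}
because $HZ$ is Hermitian. For $A\neq B$ we have
\begin{equation}
q_{AB}=\sum_jV_{Aj}V_{Bj}^*\,\zeta_j\,,\qquad \zeta_j=\frac{m_j^2}{m_0^2}+\frac{\lambda^d_{jR}}{\lambda_0}\,\be_3\,,
\end{equation}
where $m_j$ are the down-type masses and $\lambda^d_{jR}$ are the diagonal elements of $\Lambda^d_R$. If the $\zeta_j$ were real numbers, Jarlskog's identity~\cite{Jarlskog} would give
\begin{equation}\label{Jaligned}
\cJ=J_{\rm CKM}\,(\zeta_1-\zeta_2)(\zeta_2-\zeta_3)(\zeta_3-\zeta_1)\,.
\end{equation}
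Both sides are polynomials in the $\zeta_j$ with real coefficients, and our $\zeta_j$ commute with one another. So Eq.~\eqref{Jaligned} holds as it stands, to all orders in the couplings, and
\begin{equation}
|\cJ|=|J_{\rm CKM}|\prod_{j<k}\bigg[\frac{(m_j^2-m_k^2)^2}{m_0^4}+\frac{(\lambda^d_{jR}-\lambda^d_{kR})^2}{\lambda_0^2}\bigg]^{1/2}.
\end{equation}
Aligned torsion thus modifies the Jarlskog invariant by adding coupling splittings in quadrature to the mass splittings. For distinct down-type masses, CP is conserved if and only if $J_{\rm CKM}=0$. This follows from Result~1 in one direction, and in the other from $\im(h_1h_2h_3)\ne0$, which excludes both branches.

The invariant $\hat J_{\rm CKM}$ of~\cite{CL26} conflicts with this, since it is generically non-zero at $\cos\theta_{23}=0$, where $J_{\rm CKM}=0$. The cause is a transposition. The operator $(\bar u_A\gamma^aP_Ld_B)(\bar d_C\gamma_aP_Lu_D)$ receives the factor $V_{AB}V_{DC}^*$ from $W$ exchange, whereas $V_{AB}V_{CD}^*$ was used there. To repair this, write $\lambda_A$ for the diagonal elements of $\Lambda^Q_L$, and let $\xi_A=V_{A1}V_{A2}^*$, $W_{21}=\sum_A\lambda_A\xi_A$ and $\eta=\sqrt2/G_F$. We have $\im(\xi_1\xi_2^*)=\im(\xi_2\xi_3^*)=\im(\xi_3\xi_1^*)=J_{\rm CKM}$. The construction of~\cite{CL26}, with its normalization, then gives
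\begin{align}
\hat J_{\rm CKM}&=\im\big[(\xi_1+\eta\lambda_1W_{21})(\xi_2+\eta\lambda_2W_{21})^*\big]\notag\\
&=J_{\rm CKM}\big[1+\eta\,\lambda_1(\lambda_1-\lambda_3)+\eta\,\lambda_2(\lambda_2-\lambda_3)\big]\,.
\end{align}
This is rephasing invariant and vanishes with $J_{\rm CKM}$, as it must.

\section{The number of invariants}\label{counting}

We call a list of real functions a \textit{complete set} for a given condition if the functions are continuous, rephasing invariant and CP-odd, and vanish together exactly when the condition holds. The requirement of being CP-odd is essential, since otherwise a single sum of squares would always suffice.

\subsection{One invariant for each phase}

Consider $N\ge2$ Hermitian $3\times3$ matrices transforming under the same flavor group. We take the first to be diagonal with distinct eigenvalues, and ask whether the other $k=N-1$ can be made real. There are $3k-2=3N-5$ phases. The SM has $N=2$, and the torsional theory has $N=5$.

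\medskip\noindent
\textbf{Result 2.} \textit{A complete set for this condition has at least $3N-5$ members. A complete set with exactly $3N-5$ members exists if and only if $N=2$, $3$ or $5$.}

\medskip
Existence follows from Result~1. For $k=4$ we use the quaternions, and for $k=2$ and $k=1$ we use the subalgebras spanned by $\{1,\be_1\}$ and $\{1\}$. In each case $\cJ$ has $k$ components, while $\cA$ and $\cB$ have $k-1$ each, for a total of $3k-2$. The lower bound, and the impossibility for all other $N$, are proved in Appendix~\ref{topology}. In particular, the octonions do not give a further case.

Thus our ten invariants cannot be replaced by nine, even if non-polynomial functions are allowed. Furthermore, the torsional theory is the largest of these systems for which one invariant per phase is enough. For $N=4$ and for every $N\ge6$, any list of $3N-5$ invariants misses some CP-violating configuration.

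\subsection{Invariants of the Wilson coefficients}

The invariants of Sec.~\ref{invariants}, like those of~\cite{CL26}, are functions of the couplings of quarks to the contorsion. The Wilson coefficients in Eq.~\eqref{L4} determine these couplings only up to the common sign
\begin{equation}\label{sign}
(X,Y,Z)\to-(X,Y,Z)\,.
\end{equation}
Conditions (R) and (I) are unaffected by this sign, but the individual invariants are not. We may therefore ask for a single complete set for CP conservation, covering both branches, whose members are all even under~\eqref{sign}.

Here we assume that at least two of $h_1,h_2,h_3$ are non-zero. For distinct down-type masses this says that no element of $V$ has modulus one, which is true of the observed CKM matrix. The torsional couplings remain arbitrary.

\medskip\noindent
\textbf{Result 3.} \textit{On this domain, the smallest complete set for CP conservation whose members are even under~\eqref{sign} has exactly $27$ members. They can be chosen to be polynomials, at most linear in the Wilson coefficients.}

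\medskip
To construct such a set, consider the rephasing invariant vectors
\begin{equation}\label{wvec}
\vec w_1=h_1^*\vec z_1-h_2^*\vec z_2\,,\qquad
\vec w_2=h_2^*\vec z_2-h_3^*\vec z_3\,,\qquad
\vec w_3=h_2h_3\vec z_1+h_3h_1\vec z_2+h_1h_2\vec z_3\,.
\end{equation}
The determinant of this linear system is $|h_1h_2|^2+|h_2h_3|^2+|h_3h_1|^2$, which is non-zero on our domain. Let $\beta_0,\dots,\beta_8$ be the imaginary parts of the nine components of the $\vec w_l$. Let $\alpha_0,\dots,\alpha_{17}$ be their nine real parts, followed by the nine diagonal elements of $X,Y,Z$. We define
\begin{equation}\label{27}
I_n=\sum_{j+k=n}\alpha_j\beta_k\quad(n=0,\dots,25)\,,\qquad I_{26}=\im(h_1h_2h_3)\,.
\end{equation}
These are CP-odd and even under~\eqref{sign}. The first 26 are quadratic in the couplings, and hence linear in the Wilson coefficients.

If $I_{26}\ne0$, neither branch is possible. If $I_{26}=0$, we rephase so that $H$ is real. The system~\eqref{wvec} is then real and invertible, and the rephasings which keep $H$ real act only by signs. Hence (R) holds exactly when all $\beta_k$ vanish, and (I) holds exactly when all $\alpha_j$ vanish. But $I_0,\dots,I_{25}$ are the coefficients of the product of the polynomials $\sum_j\alpha_jt^j$ and $\sum_k\beta_kt^k$, which vanishes exactly when one of its factors does. So the set~\eqref{27} is complete.

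We show in Appendix~\ref{wilson} that 26 invariants can never suffice. This number 27 counts CP-odd conditions only, and should not be confused with the 27 parameters of~\cite{CL26}.

\section{Summary and Discussion}\label{summary}

We have found an exact counterpart of the Jarlskog criterion for quarks with a torsional interaction. Ten polynomial invariants decide whether the ten phases can be removed, for every CKM matrix and every choice of torsional couplings. They also bound every other CP-odd polynomial invariant linearly. This takes the place of the SM statement that all such invariants are proportional to $J_{\rm CKM}$. The uniformity of the bound is relevant because the CKM matrix is close to the identity. Invariants linear in the couplings then have little sensitivity to combinations such as $\im(X_{13}^*Y_{13})$, which nevertheless appear directly among the four-quark Wilson coefficients.

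The construction works because there are exactly three chiral coupling matrices, one for each quaternion unit. Result~2 shows that a fourth coupling matrix would make any criterion with one invariant per phase impossible. Nothing in Results~1 and~2 depends on the geometrical origin of the matrices. They apply equally to a family non-universal $Z'$ coupled to $Q_L$, $u_R$ and $d_R$, and to the three Hermitian squark mass matrices of a supersymmetric theory without trilinear terms.

Some questions remain open. We have not treated massless quarks or degenerate up-type masses, for which the residual flavor group is larger. The count of 27 has been established only when no generation decouples from the CKM matrix. For $N\ne2,3,5$ we have shown that more than $3N-5$ invariants are needed, but we have not found the exact number. Finally, we have not derived experimental limits on the invariants, which would require a combined analysis of meson mixing, non-leptonic decays and electric dipole moments.

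\appendix

\section{CP Transformation}\label{CP}

The most general CP transformation compatible with the gauge interactions is the usual one, combined with unitary matrices $U_Q,U_u,U_d$ acting on the generations of $Q_L,u_R,d_R$. A phase of the Higgs field can be absorbed by a hypercharge transformation. The Yukawa terms are invariant if and only if
\begin{equation}
U_Q^\dagger M_uU_u=M_u^*\,,\qquad U_Q^\dagger M_dU_d=M_d^*\,.
\end{equation}
In the basis~\eqref{basis}, the first condition reads $(U_Q^\dagger M_uU_Q)(U_Q^\dagger U_u)=M_u^*$. The left side is a positive matrix times a unitary one, and the right side is positive. The polar decomposition of an invertible matrix is unique, so $U_u=U_Q$. In the same way $U_d=U_Q$. Calling the common matrix $U$, we have $U^\dagger M_uU=M_u$, so $U$ is diagonal. The remaining condition is equivalent to $U^\dagger HU=H^*$.

Let $\Lambda_s$, $s=1,\dots,27$, run over the elements of $X,Y,Z$, and let $\Lambda'_s$ be the corresponding elements of $(U^\dagger XU)^*$, $(U^\dagger YU)^*$, $(U^\dagger ZU)^*$. Up to an overall sign and the reflection of space, CP takes the current with couplings $\Lambda_s$ to the current with couplings $\Lambda'_s$. Now consider the terms in $j^aj_a$ in which one bilinear has the first color and the other has the second. They are proportional to
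\begin{equation}
\sum_{s,s'}\Lambda_s\Lambda_{s'}\,j^a_{s,1}\,j_{a\,s',2}\,,
\end{equation}
where $j^a_{s,c}$ is the bilinear of color $c$ which multiplies $\Lambda_s$. Each product is non-zero, and different pairs $(s,s')$ contain different fields, so no Fierz identity relates them. Invariance therefore requires $\Lambda'_s\Lambda'_{s'}=\Lambda_s\Lambda_{s'}$ for all $s,s'$. This means that $\Lambda'_s=\epsilon\Lambda_s$ with one common sign $\epsilon$, which is clearly also sufficient.

Finally, write $U=D^2$ with $D$ diagonal and unitary. The condition $U^\dagger XU=\epsilon X^*$ is equivalent to $(D^\dagger XD)^*=\epsilon\,D^\dagger XD$, and likewise for $Y$ and $Z$, and for $H$ with $\epsilon=1$. The signs $\epsilon=+1$ and $\epsilon=-1$ give (R) and (I), respectively.

\section{Lower Bound for $N$ Matrices}\label{topology}

We use the following known theorems.
\begin{enumerate}
\item A continuous odd map $S^{m-1}\to S^{m'-1}$ requires $m'\ge m$, and its degree is odd if $m'=m$~\cite{Borsuk}.
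\item Let $\xi,\xi'$ be real vector bundles of equal rank over a finite complex. If there is a fiber-preserving map between their sphere bundles of degree $\pm d$ on each fiber, then for some integer $e\ge0$ the sphere bundles of the Whitney multiples $d^e\xi$ and $d^e\xi'$ are fiber homotopy equivalent (Theorem~1.1 of~\cite{Adams1}).
\item Let $L$ be the tautological line bundle over $\mathbb{RP}^n$. The sphere bundle of $pL$ is stably fiber homotopy trivial if and only if $2^{\varphi(n)}$ divides $p$. Here $\varphi(n)$ is the number of integers $1\le s\le n$ congruent to $0,1,2$ or $4$ modulo $8$~\cite{Adams0,Adams2}.
\end{enumerate}

Collect the $12$, $23$ and $31$ elements of the $k$ matrices into vectors $q_1,q_2,q_3\in\mathbb C^k$. We hold the diagonal elements fixed. For the torsional theory we choose those of $H$ large enough to keep it positive in what follows. Fix a unit vector $n_0\in\mathbb R^k$ and consider the configurations
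\begin{equation}\label{family}
(q_1,q_2^*)=n+iy\,,\qquad q_3=n_0+iy'\,,
\end{equation}
where $n$ is a unit vector in $\mathbb R^{2k}$, $y\in\mathbb R^{2k}$ is orthogonal to $n$, $y'\in\mathbb R^k$ is orthogonal to $n_0$, and $|y|^2+|y'|^2=1$.

None of these configurations can be made real. For if $t_3q_3$ is real, then $t_3=\pm1$ and $y'=0$. Eq.~\eqref{rephase} then gives $t_2=\pm t_1^*$. So if $t_1q_1$ and $t_2q_2$ are also real, $t_1(n+iy)$ is real, and this forces $y=0$.

The rephasing $(t_1,t_2,t_3)=(-1,-1,1)$ takes $(n,y,y')$ to $(-n,-y,y')$. After this identification, the configurations~\eqref{family} form the sphere bundle of
\begin{equation}
\xi=T\mathbb{RP}^{2k-1}\oplus\mathbb R^{k-1}\,,
\end{equation}
which has rank $3k-2$. Complex conjugation is the antipodal map on each fiber. A complete set with $m$ members has no common zero on this bundle. After normalization it gives a map from the sphere bundle to $S^{m-1}$ which is odd on every fiber. By the first theorem, $m\ge3k-2$.

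Suppose now that $m=3k-2$ with $k\ge3$. The degree on the fibers is then odd, and its modulus $d$ is constant because the base is connected. By the second theorem, the sphere bundle of $d^e\xi$ is fiber homotopy trivial for some $e$. Since $T\mathbb{RP}^{2k-1}\oplus\mathbb R\cong2kL$, the third theorem shows that $2^{\varphi(2k-1)}$ divides $2kd^e$. As $d$ is odd,
\begin{equation}\label{divides}
2^{\varphi(2k-1)}\ \text{ divides }\ 2k\,.
\end{equation}
The values of $\varphi(2k-1)$ for $k=1,2,3,4$ are $1,2,3,3$, and $\varphi(n+8)=\varphi(n)+4$. Hence $\varphi(2k-1)\ge k-1$ for all $k$. Condition~\eqref{divides} fails for $k=3$ because 8 does not divide 6, and for $k\ge5$ because $2^{k-1}>2k$. Only $k=1,2,4$ remain, which completes the proof of Result~2.

\section{Lower Bound for the Wilson Coefficients}\label{wilson}

The argument adapts that of Hopf and Stiefel for nonsingular bilinear maps~\cite{Hopf,Stiefel}. Take $h_1=h_2=1$ and $h_3=1+i\delta$, with the diagonal of $H$ fixed and large. Let $s\in\mathbb R^{18}$ list the independent real parts of $X,Y,Z$, and let $a\in\mathbb R^9$ list their independent imaginary parts. We restrict to
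\begin{equation}
|s|=1\,,\qquad |a|^2+\delta^2=1\,,
\end{equation}
that is, to $S^{17}\times S^9$. CP is violated at every point. For $\delta\ne0$ this is because $I_{26}\ne0$. For $\delta=0$ it is because both $s$ and $a$ are non-zero, which excludes (I) and (R).

The sign change~\eqref{sign} and complex conjugation act as
\begin{equation}
(s,a,\delta)\to(-s,-a,\delta)\,,\qquad (s,a,\delta)\to(s,-a,-\delta)\,.
\end{equation}
They generate a free action of $\mathbb Z_2\times\mathbb Z_2$, and the quotient is a closed manifold of dimension 26. A list of 26 functions, even under the first map and odd under the second, is a section of a fixed vector bundle of rank 26 over this manifold. A complete set with at most 26 members, padded with zeros, would be a section which vanishes nowhere. The top Stiefel-Whitney class of the bundle would then be zero, and every transverse section would have an even number of zeros~\cite{Milnor}.

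We now exhibit a transverse section with an odd number of zeros. Regard $s$ and $a$ as the coefficients of polynomials $s(t)$ and $a(t)$ of degrees at most 17 and 8. Choose distinct real numbers $t_1,\dots,t_{25}$ and take the 26 functions
\begin{equation}
\delta\,,\quad s(t_1)a(t_1)\,,\quad\dots\,,\quad s(t_{25})a(t_{25})\,.
\end{equation}
At a common zero we have $\delta=0$, so both polynomials are non-zero. Then $s$ must vanish at exactly 17 of the 25 points, and $a$ at the other 8. Each such division of the points fixes $s$ and $a$ up to signs, and so gives exactly one zero in the quotient.

Each of these zeros is transverse. A tangent vector $(\dot s,\dot a,\dot\delta)$ in the kernel of the derivative has $\dot\delta=0$, with $\dot s$ vanishing at the 17 roots of $s$ and $\dot a$ at the 8 roots of $a$. Thus $\dot s$ is proportional to $s$ and $\dot a$ to $a$. Tangency requires $\dot s\perp s$ and $\dot a\perp a$, so both vanish.

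The number of zeros is $\binom{25}{8}=1\,081\,575$, which is odd. Hence no complete set has fewer than 27 members, and Result~3 is proved.

\end{document}
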